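\documentclass{llncs}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newcommand{\mA}{\mathcal{A}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\pre}{\mathit{pre}}
\newcommand{\id}{\mathit{id}}
\newcommand{\Win}{\mathit{Win}}
\DeclareMathOperator{\im}{im}
\newcommand{\idle}{\mathsf{idle}}
\newcommand{\pick}{\mathsf{pick}}
\newcommand{\send}{\mathsf{send}}
\newcommand{\buf}{\mathsf{buf}}
\newcommand{\lfork}{\mathit{fork}}
\newcommand{\lswap}{\mathit{swap}}
\newcommand{\lput}{\mathit{put}}
\newcommand{\lback}{\mathit{back}}
\newcommand{\lacc}{\mathit{acc}}
\newcommand{\lrej}{\mathit{rej}}

\begin{document}

\title{Optimal Translation of Alternating $\omega$-Automata to Deterministic
  Automata: Beyond B\"uchi Acceptance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

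\begin{abstract}
  Reactive synthesis and probabilistic verification work with deterministic
  $\omega$-automata, while specifications translate most easily to
  alternating ones. For an alternating automaton with $n$ states, the known
  lower bound on determinization is $2^{2^{\Omega(n)}}$. The known upper
  bounds depend on the acceptance condition and become triply exponential for
  Muller acceptance. We close this gap. We give a direct translation, with a double powerset
  component like that of Babiak, Blahoudek, K\v{r}et\'insk\'y, and Strej\v{c}ek, for
  all alternating automata, and we prove matching lower bounds. The worst-case
  number of states is $2^{n^{(2+o(1))n}}$ for Rabin, Streett, and Muller
  acceptance, $2^{n^{(1+o(1))n}}$ for parity acceptance, and
  $2^{(d+1)^{n\pm\mO(\log n)}}$ for any fixed number $d\ge2$ of priorities.
\end{abstract}

\section{Introduction}

\emph{Alternating $\omega$-automata} are a standard intermediate formalism
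between temporal logics and verification algorithms. A formula of linear
temporal logic (LTL) yields an alternating automaton with linearly many
states~\cite{GO01}, and richer acceptance conditions make the automaton
smaller still~\cite{BMS19}. Many algorithms for synthesis and for
probabilistic model checking expect a \emph{deterministic} automaton. The cost
of passing from the first model to the second is therefore one of the basic
questions about translations between $\omega$-automata (see~\cite{Bok18} for a
survey of such translations). It is at least $2^{2^{\Omega(n)}}$ for an
automaton with $n$ states, for reasons already present on finite
words~\cite{CKS81,DH94}. To our knowledge, no larger lower bound has been
shown for any acceptance condition.

Upper bounds have been obtained in two ways. The general way first builds a
nondeterministic B\"uchi automaton and then determinizes it, which turns $N$
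states into $2^{\mO(N\log N)}$~\cite{Saf88,Pit07}. For alternating B\"uchi
automata, $N=3^n$ suffices~\cite{MH84}. For parity and Rabin automata, one
guesses a memoryless run and checks its branches by complementing a
nondeterministic parity or Streett automaton. This gives $N=2^{\mO(n\log n)}$
and $N=2^{\mO(n^2\log n)}$, respectively~\cite{CZ11b}. These values of $N$
cannot be substantially reduced~\cite{BKR10,Yan08,CZ11a}. Co-B\"uchi and
Streett automata are handled by duality. Runs of Muller automata need memory,
so the automaton is first multiplied by a \emph{latest appearance
record}~\cite{GH82,MS95}. The record has factorial size, which is unavoidable
as memory for Muller games~\cite{DJW97}, and the final automaton is triply
exponential. Later work improves translations of alternating automata to
weak~\cite{DJL19} and unambiguous~\cite{LSV23} automata, but does not improve
these bounds.

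The other way determinizes in a single step. Babiak, Blahoudek,
K\v{r}et\'insk\'y, and Strej\v{c}ek~\cite{BBKS13}, building on~\cite{KE12}, do
so for \emph{may/must automata}, a subclass of very weak alternating automata.
A double powerset construction follows all finite prefixes of runs. The limit
behaviour is tested separately for each set $Z$ of states that can
\emph{bound} a run. There are exponentially many such sets, but they are
introduced after the powerset constructions, and the result stays doubly
exponential. A similar separation of prefix and limit underlies the direct
translation of full LTL in~\cite{EKS20}. These constructions rely on very
weakness.

We show that direct determinization, as in~\cite{BBKS13}, is possible for arbitrary alternating
automata and gives optimal bounds. Our translation has three steps.
\begin{enumerate}
\item We use a decreasing sequence of bounding
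  sets, chosen alternately by the two players of the acceptance game. The
  parts of the game bounded by such sequences form a finite forest, which
  determines the winner.
\item We build a semiautomaton whose states are chains of partitions of the
  possible cross-sections of these parts.
\item We add a parity condition that reads the forest off the partitions.
\end{enumerate}
An appearance record places factorially many sequences of sets below both
powerset operations. We place them between the two, which saves an
exponential.

\begin{table}[t]
\centering
\setlength{\tabcolsep}{4pt}
\begin{tabular}{|l||c|c||c|}
\hline
Acceptance & Earlier lower & Earlier upper & This paper\\
\hline
B\"uchi, co-B\"uchi & $\Omega(n)$ & $n\log3+\mO(\log n)$ & $n\log3\pm\mO(\log n)$\\
parity, fixed $d\ge3$ & $\Omega(n)$ & $\mO(n\log n)$ & $n\log(d{+}1)\pm\mO(\log n)$\\
parity & $\Omega(n)$ & $\mO(n\log n)$ & $(1+o(1))\,n\log n$\\
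Rabin, Streett & $\Omega(n)$ & $\mO(n^2\log n)$ & $(2+o(1))\,n\log n$\\
Muller & $\Omega(n)$ & $2^{\mO(n\log n)}$ & $(2+o(1))\,n\log n$\\
\hline
\end{tabular}
\smallskip
\caption{Bounds on $\log\log D(n)$, where $D(n)$ is the number of
  deterministic states needed for an alternating automaton with $n$ states,
  and $d$ is the number of priorities. The earlier bounds are the best we can
  derive from published constructions.}
\label{tab:bounds}
\end{table}

Table~\ref{tab:bounds} lists our results. First, we lower the upper bound by
an exponential for Muller automata, and we lower the top exponent for Rabin,
Streett, and fixed-index parity automata. Second, we prove lower bounds that
match the top exponent, including its leading constant, in every row. Thus
parity automata are harder to determinize than automata on finite words, and
Rabin automata are harder still. The upper bounds produce parity automata,
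while the lower bounds hold even against Muller automata. Third, synthesis
from alternating automata with arbitrary acceptance conditions turns out to be
2EXPTIME-complete, as it is for LTL.

\section{Preliminaries}

This section fixes the automata and games that we use. Logarithms are binary.
For a function $f$, we write $\im f$ for its image and $\ker f$ for the
partition of its domain into the sets $f^{-1}(y)$, $y\in\im f$.

\subsubsection{Alternating Automata}

An \emph{alternating automaton} is a tuple
$\mA=(S,\Sigma,\delta,s_I,C,\gamma,\mF)$. Here $S$ is a finite set of
\emph{states}, whose subsets are called \emph{configurations}, $\Sigma$ is a
finite alphabet, $\delta\subseteq S\times\Sigma\times2^S$ is a set of
\emph{transitions}, and $s_I\in S$ is the \emph{initial state}. The function
$\gamma$ assigns to each transition a non-empty subset of the finite non-empty
set $C$ of \emph{colours}, and $\mF\subseteq2^C$ is the \emph{acceptance
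condition}.

An unrestricted $\mF$ is a \emph{Muller} condition. A \emph{Streett} condition
is given by pairs $(E,F)$ of sets of colours. It contains $Z$ if, for each
pair, $Z\cap E\ne\emptyset$ implies $Z\cap F\ne\emptyset$. A \emph{Rabin}
condition is the complement of a Streett condition. A \emph{parity} condition
with $d$ \emph{priorities} maps the colours to $\{0,\ldots,d-1\}$ or to
$\{1,\ldots,d\}$, and contains the sets whose largest priority is even. For
$d=2$, these are the \emph{co-B\"uchi} and \emph{B\"uchi} conditions.

The automaton is \emph{state-based} if $C=S$ and each transition is coloured
by its source state. Table~\ref{tab:bounds} and all our lower bounds concern
state-based automata. The translation works for any colouring.

\subsubsection{Acceptance Games}

The \emph{acceptance game} of $\mA$ over $w=w_0w_1\ldots\in\Sigma^\omega$ is
played by Eve and Adam. Eve owns the positions $(s,i)\in S\times\mathbb{N}$,
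which have no colours. Adam owns the positions $(t,i)$ with
$t=(s,w_i,c)\in\delta$, which have the colours $\gamma(t)$. For each such $t$
and each $s'\in c$, there is a move from $(t,i)$ to $(s',i+1)$. There is also
a move from $(s,i)$ to $(t,i)$. A player who has to move and cannot do so
loses. Eve wins an infinite play iff the set of colours seen infinitely often
is in $\mF$. Note that this set is never empty. The language $L(\mA)$ consists
of the words for which Eve has a winning strategy from $(s_I,0)$.

For a set $H$ of positions, the \emph{subgame} $H$ is played by the same rules
on the subgraph induced by $H$. A player \emph{wins all of $H$} if they have a
winning strategy in this subgame from each of its positions. Every game in
this paper has a Borel winning condition, so from each position one of the
players has a winning strategy~\cite{Mar75}.

Exchanging the roles of the players turns a state-based automaton into its
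\emph{dual}, which has the same states, the complementary acceptance
condition, and the complementary language~\cite{MS87}.

\subsubsection{Deterministic Automata}

A \emph{semiautomaton} has finitely many states, an initial state, and exactly
one transition for each state and letter. A \emph{deterministic Muller
automaton} is a semiautomaton with a family of sets of transitions. It accepts
a word if the set of transitions taken infinitely often belongs to the family.
This model subsumes the other usual types of deterministic automata, and it is
complemented without adding states. In a \emph{deterministic parity automaton}
(DPA), each transition has a priority, and a word is accepted if the largest
priority seen infinitely often is even.

\section{Translation of Acceptance Games to Forests}\label{sec:forest}

In this section we fix an alternating automaton $\mA$ and a word $w$. We first
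define a forest that determines the winner of the acceptance game. We then
show that the forest is finite and can be read from a single late level of the
game.

\subsection{Bounded Regions}

A non-empty set $Z\subseteq C$ is \emph{owned} by Eve if $Z\in\mF$, and by
Adam otherwise. A \emph{reply} to $Z$ is a set that is maximal among the
non-empty subsets of $Z$ owned by the other player. A \emph{bounding sequence}
is a sequence $Z_1,\ldots,Z_h$ with $h\ge1$ in which $Z_1=C$ and each further
set is a reply to its predecessor. These sequences are the nodes of the
Zielonka tree of $\mF$~\cite{Zie98}.

\begin{definition}\label{def:region}
  Let $H$ be a set of positions and let $Z$ be owned by a player $P$. A set
  $R\subseteq H$ is a \emph{region of $H$ bounded by $Z$} if it consists of
  exactly those $v\in H$ whose colours all lie in $Z$ and for which
  \begin{itemize}
  \item $v$ belongs to $P$ and some successor of $v$ in $H$ lies in $R$, or
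  \item $v$ belongs to the opponent and all successors of $v$ in $H$ lie in
    $R$.
  \end{itemize}
\end{definition}

This is a fixed-point equation, and it can have several solutions. Let
$\Win(H,Z)$ be the set of positions from which the owner of $Z$ can win the
subgame $H$ while ensuring that no colour outside $Z$ is ever seen.

\begin{lemma}\label{lem:win}
  Let $Z$ be owned by $P$. Then $\Win(H,Z)$ is the greatest region $R$ of $H$
  bounded by $Z$ such that $P$ wins all of $R$.
\end{lemma}
\begin{proof}
  Let $W=\Win(H,Z)$. The winner of a play does not depend on a finite prefix.
  Hence $v\in W$ iff the colours of $v$ lie in $Z$ and $P$ can force the next
  move into $W$, in the sense of Definition~\ref{def:region}. So $W$ is a
  region. The witnessing strategies never leave $W$, and at a position of $W$
  the opponent has the same moves in $W$ as in $H$. Thus $P$ wins all of $W$.

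  Now let $R$ be any region of $H$ bounded by $Z$ such that $P$ wins all of
  $R$. The opponent has no move from $R$ to $H\smallsetminus R$, and all
  colours in $R$ lie in $Z$. The winning strategies in $R$ therefore witness
  $R\subseteq W$.\qed
\end{proof}

Let $H_0$ be the set of all positions. A \emph{tower} is a sequence
$\tau=(Z_1,H_1)\ldots(Z_h,H_h)$ such that $Z_1,\ldots,Z_h$ is a bounding
sequence, each $H_l$ is a region of $H_{l-1}$ bounded by $Z_l$, and
$H_l\ne\emptyset$ for $l\ge2$. The towers form a forest. Its roots are the
towers of length one, and the parent of any other tower is obtained by
deleting its last entry.

In a forest of finite height, we call a node \emph{good} if none of its
children is good. In particular, leaves are good. The next lemma restates
Zielonka's recursive analysis of Muller games~\cite{Zie98}. For finite games,
a similar formulation appears in~\cite{GPRT14}.

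\begin{lemma}\label{lem:good}
  A tower with last entry $(Z,H)$ is good iff the owner of $Z$ wins all of
  $H$.
\end{lemma}
\begin{proof}
  We use induction on $|Z|$. Let $P$ be the owner of $Z$. By the induction
  hypothesis and Lemma~\ref{lem:win}, the tower has a good child iff
  $\Win(H,Z')\ne\emptyset$ for some reply $Z'$ to $Z$. In that case the
  opponent wins the subgame $H$ from some position.

  Assume that all these sets are empty. As $H$ is a region bounded by $Z$, all
  its colours lie in $Z$ and $P$ always has a move in $H$. So $P$ wins every
  finite play. If $Z$ has no reply, then $P$ owns all non-empty subsets of $Z$
  and wins every infinite play too.

  Otherwise, determinacy gives $P$, for each reply $Z'$ and each starting
  position, a strategy in $H$ under which every play is won by $P$ or sees a
  colour outside $Z'$. Let $P$ go through the replies cyclically, switching to
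  the strategy for the next reply one move after a colour outside the current
  reply is seen. An infinite play with finitely many switches is won by $P$.
  If there are infinitely many switches, the colours seen infinitely often
  form a non-empty subset of $Z$ that is contained in no reply. This set is
  owned by $P$.\qed
\end{proof}

A root $(C,H_1)$ is \emph{initial} if $(s_I,0)\in H_1$.
Lemma~\ref{lem:good} and Lemma~\ref{lem:win}, applied to $H_0$ and $C$, give
the following criterion.

\begin{corollary}\label{cor:root}
  The owner of $C$ wins the acceptance game from $(s_I,0)$ iff the forest of
  towers has a good initial root.
\end{corollary}

\subsection{Slices}

A \emph{slice} is a sequence $x=(Z_1,c_1)\ldots(Z_h,c_h)$, where
$Z_1,\ldots,Z_h$ is a bounding sequence and
$S\supseteq c_1\supseteq\cdots\supseteq c_h$. It is \emph{proper} if
$c_l\ne\emptyset$ for all $l\ge2$. Let $X$ be the set of proper slices and let
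$N=|X|$. Like the towers, $X$ is a forest, but it does not depend on $w$. We
identify its root $(C,c)$ with the configuration $c$. The slice $\tau[i]$ of a
tower $\tau$ at level $i$ is obtained by replacing each $H_l$ with
$\{s\mid(s,i)\in H_l\}$.

For a slice $x$ as above and $a\in\Sigma$, we define the slice
$\pre_a(x)=(Z_1,c'_1)\ldots(Z_h,c'_h)$. Let $c_0=c'_0=S$ and let $T_0$ be the
set of transitions labelled by $a$. For $l=1,\ldots,h$, if $Z_l$ is owned by
Eve, we put
\begin{align*}
  T_l&=\{t=(s,a,c)\in T_{l-1}\mid\gamma(t)\subseteq Z_l,\
    c\cap c_{l-1}\subseteq c_l\},\\
  c'_l&=\{s\in c'_{l-1}\mid\text{some transition of $s$ in $T_{l-1}$ is in }T_l\},
\end{align*}
and if $Z_l$ is owned by Adam, we put
\begin{align*}
  T_l&=\{t=(s,a,c)\in T_{l-1}\mid\gamma(t)\subseteq Z_l,\
    c\cap c_l\ne\emptyset\},\\
  c'_l&=\{s\in c'_{l-1}\mid\text{every transition of $s$ in $T_{l-1}$ is in }T_l\}.
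\end{align*}
For $a=w_i$, these equations are exactly Definition~\ref{def:region} for the
positions $(t,i)$ and $(s,i)$. Hence every tower satisfies
$\tau[i]=\pre_{w_i}(\tau[i+1])$, and $\tau[i+1]$ determines the regions of
$\tau$ at all levels up to $i$.

Let $X_\bot=X\cup\{\bot\}$ for a fresh element $\bot$. We define
$f_a:X_\bot\to X_\bot$ by $f_a(x)=\pre_a(x)$ if $x\in X$ and $\pre_a(x)$ is
proper, and by $f_a(x)=\bot$ otherwise. For a finite word $u=a_1\ldots a_r$,
let $f_u=f_{a_1}\circ\cdots\circ f_{a_r}$. The $l$-th entry of $\pre_a(x)$
depends only on the first $l$ entries of $x$, and prefixes of proper slices
are proper. Therefore each $f_u$ has the following property:
\begin{itemize}
\item[$(*)$] $f_u$ maps roots to roots, and if $x$ has the parent $x'$ and
  $f_u(x)\ne\bot$, then $f_u(x)$ has the parent $f_u(x')$.
\end{itemize}

For $i\le j$, we write $f_{i,j}$ for $f_{w_i\ldots w_{j-1}}$, so $f_{i,i}$ is
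the identity. The sets $\im f_{i,j}$ decrease as $j$ grows, and thus they
eventually equal
$$I_i=\bigcap_{j\ge i}\im f_{i,j}.$$
Note that $\bot\in I_i$.

\begin{lemma}\label{lem:limit}
  There is $i_0$ such that, for all $i\ge i_0$, the map $\tau\mapsto\tau[i]$
  is an isomorphism from the forest of towers onto
  $I_i\smallsetminus\{\bot\}$.
\end{lemma}
\begin{proof}
  Consider a tower $\tau$ and $l\ge2$. Every position of $H_l$ has a successor
  in $H_l$. For positions of the owner of $Z_l$, this is part of
  Definition~\ref{def:region}. The other player owns $Z_{l-1}$, so their
  positions have a successor in $H_{l-1}$, and this successor has to lie in
  $H_l$. As $H_l$ is non-empty, it contains an infinite path. Hence $\tau[i]$
  is proper for all large $i$.

  A slice of a tower determines the bounding sequence and all earlier levels.
  Two distinct towers thus have distinct slices at all large levels. It
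  follows that there are at most $N$ towers. Choose $i_0$ such that their
  slices at each level $i\ge i_0$ are proper and pairwise distinct. Then
  $\tau[i]=f_{i,j}(\tau[j])$ for $j\ge i\ge i_0$, so $\tau[i]\in I_i$. The map
  clearly preserves roots and parents.

  It remains to show that it is onto. Let $x_i\in I_i\smallsetminus\{\bot\}$.
  By K\"onig's lemma, there are $x_{i+1},x_{i+2},\ldots$ with
  $x_j=f_{w_j}(x_{j+1})$ for all $j\ge i$, and none of them is $\bot$. For
  $j=i-1,\ldots,0$, put $x_j=\pre_{w_j}(x_{j+1})$. Let $H_l$ contain, at each
  level $j$, the positions given by the sets $c'_l$ and $T_l$ computed in
  $\pre_{w_j}(x_{j+1})$. Then $H_l$ is a region of $H_{l-1}$ bounded by $Z_l$.
  It is non-empty for $l\ge2$ because $x_i$ is proper. We have found a tower
  with the slice $x_i$.\qed
\end{proof}

\section{Translation of Alternating Automata to DPA}\label{sec:dpa}

We now construct a DPA $\mD$ equivalent to $\mA$. We describe its
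semiautomaton $\mT$ first and its priorities afterwards.

\subsection{Semiautomaton $\mT$}

The maps $f_a$ read the word backwards, as the automata of~\cite{CM03,PW17}
do. A forward automaton cannot know the set $I_i$ when it reaches level $i$,
and remembering the maps $f_{i,j}$ for many $i$ would be too expensive.
However, we need $I_i$ only up to isomorphism, and for this the kernels of
these maps suffice.

Let $\id$ be the partition of $X_\bot$ into singletons. For a partition $\pi$
of $X_\bot$ and a letter $a$, let
$\pi a=\{f_a^{-1}(B)\mid B\in\pi\}\smallsetminus\{\emptyset\}$. Then
$(\ker f_u)a=\ker f_{ua}$. The semiautomaton $\mT$ is the reachable part of
the following structure:
\begin{itemize}
\item a state is a pair $(M,\Pi)$, where $M$ is a set of configurations and
  $\Pi$ is a set of partitions of $X_\bot$,
\item the initial state is $(\{c\subseteq S\mid s_I\in c\},\{\id\})$, and
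\item the $a$-successor of $(M,\Pi)$ is
  $(f_a^{-1}(M),\{\pi a\mid\pi\in\Pi\}\cup\{\id\})$.
\end{itemize}
By induction, the state reached after $w_0\ldots w_{j-1}$ is $(M_j,\Pi_j)$
with
$$M_j=\{c\subseteq S\mid s_I\in f_{0,j}(c)\}\qquad\text{and}\qquad
\Pi_j=\{\ker f_{i,j}\mid0\le i\le j\}.$$
Since $f_{i,j}=f_{i,i'}\circ f_{i',j}$ for $i\le i'\le j$, the set $\Pi_j$ is
a chain in which smaller $i$ give coarser partitions.

If Eve owns $C$, then $M_j$ is the upward closure of the macrostate
of~\cite{BBKS13}. The chain $\Pi_j$ records the order in which backward
computations merge. It plays the role of the age-ordered trees used in
B\"uchi determinization~\cite{MS95,Pit07}.

\subsection{Acceptance Condition of the DPA $\mD$}

Each partition $\pi=\ker f_u$ defines a forest. Its nodes are the classes that
do not contain $\bot$, and the class of $x$ is a child of the class of the
parent of $x$. By~$(*)$, this is well defined, and $f_u$ induces an
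isomorphism from this forest onto $\im f_u\smallsetminus\{\bot\}$. The forest
depends on $\pi$ alone, and each of its roots is a set of configurations.

Consider the $a$-transition from $(M,\Pi)$ to $(M',\Pi')$. Its \emph{selected
partition} is the coarsest element of
$$\{\pi a\mid\pi\in\Pi,\ |\pi a|<|\pi|\}\cup\{\id\},$$
and its \emph{rank} $r$ is the number of classes of this partition. The
transition \emph{votes} for the owner of $C$ if the forest of the selected
partition has a good root that is a subset of $M'$. Otherwise it votes for the
other player. We obtain $\mD$ by giving the transition the priority
$$\begin{cases}
  2(N+1-r)&\text{if it votes for Eve,}\\
  2(N+1-r)+1&\text{if it votes for Adam.}
\end{cases}$$

For example, let $\mA$ have one state $s$ with a selfloop of priority $2$ on
$a$ and a selfloop of priority $1$ on $b$. The proper slices are the roots
$\emptyset$ and $\{s\}$ and one child $x$ of $\{s\}$. The map $f_b$ is the
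identity, so a $b$-transition selects $\id$. There $x$ is good and $\{s\}$ is
not, and the priority is $1$. The map $f_a$ sends $x$ to $\bot$. An
$a$-transition thus has rank $3$, the root $\{s\}$ is good in its forest, and
the priority is $2$.

\begin{lemma}\label{lem:rank}
  Let $r^*$ be the number of towers for $w$ plus one. In the run of $\mT$ over
  $w$,
  \begin{enumerate}
  \item all but finitely many transitions have rank at least $r^*$,
  \item all but finitely many transitions of rank $r^*$ vote for the winner of
    the acceptance game, and
  \item infinitely many transitions have rank $r^*$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Take $i_0$ from Lemma~\ref{lem:limit}, so that $|I_i|=r^*$ for $i\ge i_0$.
  Choose $j_0\ge i_0$ such that $\im f_{i,j_0}=I_i$ for all $i<i_0$. Consider
  the transition that reads $w_j$ for some $j\ge j_0$. For $i<i_0$, the
  partitions $\ker f_{i,j}$ and $\ker f_{i,j+1}$ have equally many classes.
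  The selected partition is therefore $\ker f_{i,j+1}$ for some $i$ with
  $i_0\le i\le j+1$. The rank is $|\im f_{i,j+1}|\ge|I_i|=r^*$, which proves
  the first claim.

  If the rank equals $r^*$, then $\im f_{i,j+1}=I_i$. By
  Lemma~\ref{lem:limit}, the forest of the selected partition is isomorphic to
  the forest of towers. A root $\tau$ corresponds to the class
  $f_{i,j+1}^{-1}(\tau[i])$, and each $c$ in this class satisfies
  $$f_{0,j+1}(c)=f_{0,i}(\tau[i])=\tau[0].$$
  So the class is a subset of $M_{j+1}$ iff $\tau$ is initial. The second
  claim now follows from Corollary~\ref{cor:root} and determinacy.

  No rank exceeds $N+1$, so the third claim follows from the first if
  $r^*=N+1$. Otherwise, take any $i\ge j_0$. As $j$ grows from $i$, the number
  $|\im f_{i,j}|$ falls from $N+1$ to $r^*$. The transition at which it
  reaches $r^*$ has rank at most $r^*$, and hence exactly $r^*$. Since $i$ can
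  be arbitrarily large, there are infinitely many such transitions.\qed
\end{proof}

By Lemma~\ref{lem:rank}, the largest priority seen infinitely often is
$2(N+1-r^*)$ if Eve wins the acceptance game, and it is larger by one if Adam
wins. We have proved the following theorem.

\begin{theorem}\label{thm:correct}
  The DPA $\mD$ recognizes $L(\mA)$.
\end{theorem}

\section{Complexity}

We now bound the size of $\mD$ for an automaton $\mA$ with $n$ states and $k$
colours.

A maximal chain of partitions of $X_\bot$ has $N+1$ elements and arises from
$\id$ by $N$ mergers of two classes. Hence there are at most
$2^{N+1}(N+1)^{2N}$ chains. There are $2^{2^n}\le2^N$ sets of configurations.
So $\mD$ has $2^{\mO(N\log N)}$ states and at most $2N+2$ priorities. Storing
the last priority in the state makes the acceptance state-based within the
same bound.

A bounding sequence has length at most $k$. It is determined by telling, for
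each colour, how many of its sets contain that colour. Hence there are at most
$k^k$ bounding sequences. In the same way, there are $(h+1)^n$ chains
$c_1\supseteq\cdots\supseteq c_h$ of configurations.

For a parity condition, a set $Z$ has at most one reply. If $p$ is the largest
priority in $Z$ that favours the opponent of the owner of $Z$, the reply
consists of the colours in $Z$ with priority at most $p$. If $d$ distinct
priorities are used, there are thus at most $d$ bounding sequences, each of
length at most $d$.

\begin{theorem}\label{thm:upper}
  Every alternating automaton with $n$ states and $k$ colours has an
  equivalent DPA with $2^{\mO(N\log N)}$ states and $\mO(N)$ priorities, where
  $N\le k^k(k+1)^n$. For a parity condition using $d$ priorities,
  $N\le d\,(d+1)^n$.
\end{theorem}

For a state-based automaton we have $k=n$, so $N\le e\,n^{2n}$.

The theorem also settles the complexity of \emph{realizability}. Here letters
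are valuations of input and output propositions. The question is whether
outputs can be chosen step by step, in response to the inputs, so that the
resulting word always lies in $L(\mA)$. We assume that states and colours are
listed explicitly, while $\delta$, $\gamma$, and $\mF$ are described by
Boolean formulae.

\begin{corollary}
  Realizability for alternating automata with arbitrary acceptance conditions
  is 2EXPTIME-complete.
\end{corollary}
\begin{proof}
  The DPA $\mD$ can be built in doubly exponential time. It yields a parity
  game with doubly exponentially many positions and exponentially many
  priorities. A game with $v$ positions and $p$ priorities can be solved in
  time $v^{\mO(p)}$~\cite{Zie98}, which is doubly exponential here. Hardness
  is inherited from LTL realizability~\cite{Ros92}, as LTL formulae translate
  to alternating automata with descriptions of polynomial size.\qed
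\end{proof}

\section{Lower Bounds}

This section shows that both factors in the bound on $N$ are necessary. Parity
automata force a deterministic automaton to pay for the chains of
configurations. Streett automata force it to pay for the bounding sequences as
well.

\subsection{Lists and Queries}

As in the classical lower bound for finite words~\cite{CKS81}, the input lists
a subset $K$ of a finite set $V$ and then asks about one element. In our
automata, a wrong answer may matter only when it is repeated infinitely often.
This lets $V$ be much larger than $2^n$.

Suppose that we have a non-empty word $x_K$ for each non-empty $K\subseteq V$
and a word $y_v$ for each $v\in V$. We call $x_Ky_v$ a \emph{block}, and the
block is \emph{correct} if $v\in K$. A language \emph{tests $V$} if it
contains every infinite product of correct blocks and no product of blocks in
which infinitely many are incorrect. To cover Muller acceptance, the next
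proof keeps the set of recurring transitions unchanged, as in~\cite{Yan08}.

\begin{lemma}\label{lem:test}
  A deterministic Muller automaton whose language tests $V$ has at least
  $2^{|V|}-1$ states.
\end{lemma}
\begin{proof}
  Consider the graph on the states whose edges are given by correct blocks.
  Let $u$ be a product of correct blocks leading from the initial state to a
  state $s$ in a bottom strongly connected component of this graph. We show
  that the words $x_K$ lead from $s$ to pairwise distinct states.

  Assume that $x_K$ and $x_{K'}$ lead to the same state and that
  $v\in K\smallsetminus K'$. Take any $v'\in K'$. There are products $z,z'$ of
  correct blocks such that $u_1=x_Ky_vz$ and $u_2=x_{K'}y_{v'}z'$ are loops on
  $s$. Then $u_3=x_{K'}y_vz$ is also a loop on $s$, and it uses only
  transitions used by $u_1$ or $u_2$. The runs over $u(u_1u_2)^\omega$ and
  $u(u_1u_2u_3)^\omega$ take the same transitions infinitely often. But the
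  first word is in the language and the second is not.\qed
\end{proof}

Both lower bounds use the same transition structure. Let $U$ be a finite set
with a subset $Q$ of \emph{carriers}. The states are
$U\cup\{\idle,\pick,\send,\buf\}$, and $\idle$ is initial. There are $2|U|+7$
letters with the following transitions, where $p$ ranges over $U$. A state not
mentioned as a source in a row has only the selfloop on that letter.
\begin{center}
\setlength{\tabcolsep}{6pt}
\begin{tabular}{|l|l|}
\hline
$\#$ & $\idle\to\{\idle,\pick\}$\\
$*$ & $\pick\to\{\pick\}$, \ $\pick\to\{\send\}$, \ $\send\to\emptyset$\\
$\$$ & $\send\to\emptyset$, \ $\pick$ has no transition\\
$\lfork$ & $\send\to\{\send,\buf\}$\\
$\lswap_p$ & $\buf\to\{p\}$, \ $p\to\{\buf\}$\\
$\lput_p$ & $\buf\to\{p\}$\\
$\lback$ & $\buf\to\{\idle\}$\\
$\lacc$ & $\buf\to\emptyset$\\
$\lrej$ & $\buf$ has no transition\\
\hline
\end{tabular}
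\end{center}

Each $v\in V$ will come with an \emph{offer} $O_v\subseteq Q\times U$ and a
\emph{query} $Y_v$, which maps each carrier to $\lacc$, to $\lrej$, or to a
subset of $U$. With products taken in any fixed order, we put
$$x_K=\#\prod_{v\in K}\Bigl(*\prod_{(q,p)\in O_v}
  \lfork\;\lswap_p\,\lswap_p\;\lput_q\Bigr),\qquad
  y_v=\$\prod_{q\in Q}\lswap_q\;z_{v,q}.$$
Here $z_{v,q}$ is the letter $Y_v(q)$ if $Y_v(q)\in\{\lacc,\lrej\}$, and it is
$\bigl(\prod_{p\in Y_v(q)}\lswap_p\,\lswap_p\bigr)\,\lback$ otherwise.

Consider a play that enters the block $x_Ky_v$ in the state $\idle$. It
proceeds as follows.
\begin{enumerate}
\item On $\#$, Adam either \emph{skips} the block and stays in $\idle$
  throughout, or he \emph{challenges} it and moves to $\pick$.
\item After a challenge, Eve chooses some $v'\in K$ by moving to $\send$ on
  the corresponding letter $*$. If she never does, she loses on $\$$.
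\item Adam chooses some $(q,p)\in O_{v'}$ by moving to $\buf$ on the
  corresponding letter $\lfork$. If he never does, he loses on the next $*$ or
  $\$$. The play visits $p$ and goes to $q$.
\item The play waits in $q$ for the factor $\lswap_q\,z_{v,q}$ of $y_v$. Until
  then, the letter $\lswap_q$ occurs only in adjacent pairs, which take the
  play to $\buf$ and back.
\item Eve wins at once if $Y_v(q)=\lacc$, and Adam wins at once if
  $Y_v(q)=\lrej$. Otherwise the play ends the block in $\idle$, and the states
  of $U$ it has visited in the block are exactly $\{p,q\}\cup Y_v(q)$.
\end{enumerate}

\subsection{Parity Automata}

Let $d\ge2$, $|Q|=m\ge1$, and $U=Q\uplus\{p_0,\ldots,p_{d-1}\}$. The state
$p_i$ has priority $i$, and all other states have priority $0$. Let
$\kappa_0,\ldots,\kappa_{d-1}$ list the odd priorities in decreasing order,
followed by the even priorities in increasing order. For $0<h<d$, let
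$$\lambda_h=\begin{cases}
  \kappa_h+1&\text{if $\kappa_h$ is odd,}\\
  \max(\kappa_h-1,0)&\text{if $\kappa_h$ is even.}
\end{cases}$$
As $\kappa_0$ is the largest odd priority, we have $\lambda_h\le d-1$.
Moreover, for $0\le h'<d$,
\begin{equation}\label{eq:threshold}
  \max(\kappa_{h'},\lambda_h)\text{ is even}\quad\text{iff}\quad h'\ge h.
\end{equation}
Indeed, if $\kappa_h$ is odd, the maximum is odd iff $\kappa_{h'}$ is odd and
exceeds $\kappa_h$. If $\kappa_h$ is even, the maximum is even iff
$\kappa_{h'}$ is even and at least $\kappa_h$.

Let $V$ be a largest set of functions $v:Q\to\{0,\ldots,d\}$ that all have the
same sum of values. Then $|V|\ge(d+1)^m/(dm+1)$. We define
$$O_v=\{(q,p_{\kappa_{v(q)}})\mid q\in Q,\ v(q)<d\},\qquad
Y_v(q)=\begin{cases}
  \lacc&\text{if }v(q)=0,\\
  \{p_{\lambda_{v(q)}}\}&\text{if }0<v(q)<d,\\
  \lrej&\text{if }v(q)=d.
\end{cases}$$

\begin{lemma}\label{lem:parity}
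  The language of this parity automaton, which has $m+d+4$ states and $d$
  priorities, tests $V$.
\end{lemma}
\begin{proof}
  Suppose that all blocks are correct. When $x_Ky_v$ is challenged, Eve
  chooses $v$, and Adam has to choose a carrier $q$ with $v(q)<d$. If
  $v(q)=0$, Eve wins at once. Otherwise the largest priority in the block is
  even by~\eqref{eq:threshold}. A skipped block has only the priority $0$. So
  Eve wins.

  Suppose that infinitely many blocks are incorrect. Adam challenges exactly
  these. In such a block $x_Ky_v$, Eve has to choose some $v'\ne v$. The two
  functions have equal sums, so $v'(q)<v(q)$ for some carrier $q$. As
  $v'(q)<d$, the offer $O_{v'}$ has a pair for $q$, and Adam chooses it. If
  $v(q)=d$, he wins at once. Otherwise the largest priority in the block is
  odd by~\eqref{eq:threshold}. So Adam wins.\qed
\end{proof}

\subsection{Streett Automata}

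To square the size of $V$, we use every carrier both as a waiting place and as
a colour that matters for acceptance. The acceptance condition is a variant of
the counting condition of~\cite{DJW97}.

Let $d,\ell\ge1$, $|Q|=m=d\ell$, and $U=Q\uplus\{p_1,\ldots,p_d\}$. We put
$$\mF=\{Z\subseteq S\mid |Z\cap Q|>j\ell\text{ for every $j$ with }p_j\in Z\}.$$
This is the Streett condition with the pairs $(\{p_j\},Q\smallsetminus B)$ for
all $j$ and all $B\subseteq Q$ of size $j\ell$. It is closed under union.

Call a pair $v=(\alpha,\beta)$ of functions $Q\to\{1,\ldots,d\}$
\emph{admissible} if $\alpha$ takes each value exactly $\ell$ times, $\beta$
is onto, and $\alpha(q)\le\beta(q)$ for all $q$. For such a pair, the sets
$A_j=\{q\in Q\mid\alpha(q)\le j\}$ form a chain with $|A_j|=j\ell$ and
$q\in A_{\beta(q)}$. We define
$$O_v=\{(q,p)\in Q\times Q\mid p\notin A_{\beta(q)}\},\qquad
Y_v(q)=A_{\beta(q)}\cup\{p_{\beta(q)}\}.$$
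The offer $O_v$ determines each set $A_{\beta(q)}$, and the size of this set
determines $\beta(q)$. As $\beta$ is onto, $O_v$ determines all the sets $A_j$
and hence $\alpha$. So distinct admissible pairs have distinct offers.

There are $m!/(\ell!)^d\ge(m/e)^m/\ell^m=(d/e)^m$ choices of $\alpha$. Given
$\alpha$, fix one carrier in each $\alpha^{-1}(j)$ and let $\beta$ map it to
$j$. Each other carrier in $\alpha^{-1}(j)$ has $d-j+1$ possible values. This
gives $(d!)^{\ell-1}\ge(d/e)^{m-d}$ choices of $\beta$. Let $V$ be a largest
set of admissible pairs whose offers all have the same size. Since every offer
has fewer than $m^2$ elements,
$$|V|\ge(d/e)^{2m-d}/m^2.$$

\begin{lemma}\label{lem:streett}
  The language of this Streett automaton, which has $m+d+4$ states, tests $V$.
\end{lemma}
\begin{proof}
  In an infinite play, each block contributes a set of visited states. The
  states visited infinitely often form the union of the sets that are
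  contributed infinitely often.

  Suppose that all blocks are correct. When $x_Ky_v$ is challenged, Eve
  chooses $v=(\alpha,\beta)$. Let Adam choose $(q,p)\in O_v$ and let
  $j=\beta(q)$. Within $U$, the play visits $p_j$ and the $j\ell+1$ carriers
  in $A_j\cup\{p\}$. So the block contributes a set in $\mF$, and so does a
  skipped block. As $\mF$ is closed under union, Eve wins.

  Suppose that infinitely many blocks are incorrect. Then one incorrect block
  $x_Ky_v$ with $v=(\alpha,\beta)$ occurs infinitely often. Adam challenges
  exactly its occurrences. Each time, Eve has to choose some $v'\ne v$. The
  offers $O_{v'}$ and $O_v$ are distinct and of equal size, so Adam can choose
  $(q,p)\in O_{v'}\smallsetminus O_v$. Then $p,q\in A_j$ for $j=\beta(q)$, and
  the visited states of $U$ are exactly $A_j\cup\{p_j\}$. Let $j^*$ be the
  largest $j$ that arises infinitely often. Then $p_{j^*}$ is visited
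  infinitely often, but only the $j^*\ell$ carriers in $A_{j^*}$ are. So Adam
  wins.\qed
\end{proof}

We can now match the upper bounds. For a class of state-based alternating
automata, let $D(n)$ be the least number such that every automaton in the
class with $n$ states has an equivalent deterministic automaton with at most
$D(n)$ states. The theorem holds whether the deterministic automata use parity
or Muller acceptance.

\begin{theorem}\label{thm:main}
  The value $\log\log D(n)$ is
  \begin{enumerate}
  \item $n\log(d+1)\pm\mO(\log n)$ for parity automata with a fixed number
    $d\ge2$ of priorities, and in particular $n\log3\pm\mO(\log n)$ for
    B\"uchi automata and for co-B\"uchi automata,
  \item $n\log n\pm\mO(n\log\log n)$ for parity automata, and
  \item $2n\log n\pm\mO(n\log\log n)$ for Rabin automata, for Streett
    automata, and for Muller automata.
  \end{enumerate}
\end{theorem}
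\begin{proof}
  Theorem~\ref{thm:upper} gives
  $\log\log D(n)\le\log N+\log\log N+\mO(1)$, where $N$ is at most
  $d(d+1)^n$, $n(n+1)^n$, and $e\,n^{2n}$ in the three cases.

  By Lemma~\ref{lem:test}, an automaton in the class whose language tests a
  set $V$ with $|V|\ge2$ gives $\log\log D(n)\ge\log|V|-1$. For the first
  claim, use Lemma~\ref{lem:parity} with $m=n-d-4$. For the second, do the
  same with $d=\lfloor n/\log n\rfloor$. For the third, use
  Lemma~\ref{lem:streett} with $\ell=\lceil\log n\rceil$ and
  $d=\lfloor(n-4)/(\ell+1)\rfloor$, and add unreachable states to reach $n$.
  In the last two cases, $m=n-\mO(n/\log n)$ and
  $\log d=\log n-\mO(\log\log n)$, which gives the stated values. Finally,
  dual automata transfer the lower bounds to the priorities $1,\ldots,d$ and
  to Rabin acceptance.\qed
\end{proof}

\section{Conclusion}

We have given a direct determinization, with a double powerset component
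like that for may/must automata, for all alternating $\omega$-automata. The
translation is doubly exponential for every acceptance condition. Its top
exponent is optimal, up to lower-order terms, for B\"uchi, co-B\"uchi, parity,
Rabin, Streett, and Muller automata.

Our bounds count states, and the automata of Lemma~\ref{lem:streett} have
exponentially many Streett pairs. With $\mO(n)$ pairs, the top exponent is
still $\Theta(n\log n)$, because parity conditions are a special case. We have
not determined its leading constant in that setting.

\end{document}
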